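# A Short Proof of the Interpolation Theorems for Closed Faces of C\*-Algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** L. G. Brown proved that if $k\le h$, where $k$ is upper and $h$ lower semicontinuous on a closed face $F(p)$ of the quasi-state space of a $C^*$-algebra $A$, then some element of $pA_{\rm sa}p$ lies between $k$ and $h$. His theorem also says that approximate interpolants are close to exact ones, and that the interpolants are $\sigma$-weakly dense in the order interval $[k,h]$. We obtain all three assertions from one observation: the support function of $[k,h]$ is weak\* lower semicontinuous. This follows from a weighted Jordan decomposition, with no lifting to $A$ and no monotone nets. The same method gives Brown's interpolation–extension theorem, with the exponent $1/4$ in its estimate improved to the optimal $1/2$.

## §1. Definitions and two duality lemmas.

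Let $A$ be a $C^*$-algebra, $A^{**}$ its enveloping von Neumann algebra, and $Q$ the set of positive functionals on $A$ of norm at most one. Following Effros [E] and Akemann [A], we call a projection $p$ in $A^{**}$ *closed* when the face $F(p)=\{\varphi\in Q:\varphi(\mathbf 1-p)=0\}$ is weak\* closed, and hence weak\* compact. We say that $h$ in $pA^{**}_{\rm sa}p$ is *lsc on* $F(p)$ if $\varphi\mapsto\varphi(h)$ is weak\* lower semicontinuous there, and *usc on* $F(p)$ if $-h$ is lsc.

Brown [B2], extending a definition of Akemann and Pedersen [AP], calls $h$ *strongly lsc on* $p$ if it is in the norm closure of the set of limits of bounded increasing nets from $pA_{\rm sa}p$. Such an $h$ is lsc on $F(p)$, since suprema and uniform limits preserve lower semicontinuity. Thus our results apply under his hypotheses. (The two notions coincide by [B2, Proposition 1.3], but we will not need this.)

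The interpolation theorem is [B1, Theorem 3.15] for $p=\mathbf 1$ and [B2, Theorem 2.2] in general, and the interpolation–extension theorem is [B2, Theorem 2.10]. We prove them in §2 and §3, and compare the proofs with Brown's in §4. Besides the functional calculus, polar decomposition, and elementary Banach space duality, we use two textbook results.

*Jordan decomposition.* A self-adjoint normal functional $\psi$ on a von Neumann algebra equals $\psi_+-\psi_-$, where $\psi_\pm$ are positive and normal and $\|\psi\|=\|\psi_+\|+\|\psi_-\|$.

*Krein–Šmulian theorem* ([DS, V.5.7]). A convex subset of the dual of a Banach space is weak\* closed if its intersection with every closed ball about $0$ is weak\* closed.

Both lemmas of this section are standard, and we prove them for completeness. Let $V$ be the space of self-adjoint $\varphi$ in $A^*$ with $\varphi=\varphi(p\cdot p)$. It is the self-adjoint part of the predual of $pA^{**}p$, and $F(p)$ is the positive part of its unit ball.

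**Lemma 1.1** (cf. [APT, Proposition 4.4]). *For $p$ closed, $pA_{\rm sa}p$ is a real Banach space with dual $V$ and bidual $pA^{**}_{\rm sa}p$, under the natural pairings.*

*Proof.* By the Jordan decomposition, the unit ball of $V$ is the convex hull of $F(p)\cup -F(p)$, which is weak\* compact. By Krein–Šmulian, $V$ is weak\* closed. It is therefore the dual of the Banach space $A_{\rm sa}/V_\perp$, where $V_\perp$ is the annihilator of $V$ in $A_{\rm sa}$. The canonical isometry of this space into its bidual $V^*=pA^{**}_{\rm sa}p$ sends $a+V_\perp$ to $pap$. ∎

Let $X$ be a real Banach space, regarded as a subspace of $X^{**}$. The *support function* of a non-empty bounded set $K\subset X^{**}$ is
$$s_K(\varphi)=\sup_{z\in K}\varphi(z),\qquad \varphi\in X^*.$$
If $K$ is convex, then by Hahn–Banach its weak\* closure consists of the $z$ with $\varphi(z)\le s_K(\varphi)$ for all $\varphi$.

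**Lemma 1.2** (cf. [H]). *Let $K$ be a non-empty weak\* compact convex subset of $X^{**}$, and suppose $s_K$ is weak\* lsc on the unit ball of $X^*$. Then $K\cap X$ is weak\* dense in $K$, and $\operatorname{dist}(y,K\cap X)=\operatorname{dist}(y,K)$ for every $y$ in $X$.*

*Proof.* By homogeneity $s_K$ is weak\* lsc on every ball. By Krein–Šmulian, the convex cone $\{(\varphi,t):s_K(\varphi)\le t\}$ is then weak\* closed in $(X\oplus\mathbb R)^*$.

Let $\varphi_0\in X^*$ and $t_0<s_K(\varphi_0)$. Separating $(\varphi_0,t_0)$ from the cone gives $x\in X$ and $\lambda\in\mathbb R$ with
$$\varphi_0(x)>\lambda t_0\qquad\text{and}\qquad\varphi(x)\le\lambda s_K(\varphi)\ \text{ for all }\varphi .$$
Taking $\varphi=\varphi_0$ shows that $\lambda>0$, so we may assume $\lambda=1$. Then $x\in K$ and $\varphi_0(x)>t_0$. Hence $K\cap X$ is non-empty and has the same support function as $K$. This proves the density.

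If $0<\rho<\operatorname{dist}(y,K\cap X)$, separate $K\cap X$ from the ball in $X$ of radius $\rho$ about $y$. This gives $\varphi$ of norm one with $\varphi(y)-\rho\ge s_{K\cap X}(\varphi)=s_K(\varphi)$, whence $\operatorname{dist}(y,K)\ge\rho$. So $\operatorname{dist}(y,K)\ge\operatorname{dist}(y,K\cap X)$, and the reverse inequality is trivial. ∎

## §2. The interpolation theorem.

For self-adjoint elements $k\le h$ of a von Neumann algebra $M$ and for $\epsilon>0$, write
$$[k,h]=\{z\in M_{\rm sa}:k\le z\le h\},\qquad f(\epsilon)=\epsilon+(2\epsilon\|h-k\|)^{1/2}.$$
The substitution used for part (i) below is taken from the proof of [B2, Lemma 2.1]. There it is carried out in $A+\mathbb C\mathbf 1$, after $h$ and $k$ have been approximated and lifted. We need it only in $M$, where no preparation is required.

**Lemma 2.1.** *Let $M$, $k$, $h$, and $\epsilon$ be as above.*

*(i) Each element of $[k-\epsilon\mathbf 1,h+\epsilon\mathbf 1]$ is within $f(\epsilon)$ of an element of $[k,h]$.*

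*(ii) Each self-adjoint normal functional $\varphi$ with $\|\varphi\|\le1$ is a difference $\alpha-\beta$ of positive normal functionals satisfying*
$$\|\alpha\|+\|\beta\|\le 1+\frac{\|h-k\|}{2\epsilon}\qquad\text{and}\qquad \alpha(h)-\beta(k)\le s_{[k,h]}(\varphi)+f(\epsilon).$$

*Proof.* Put $m=\frac12(h+k)$, $r=(\frac12(h-k))^{1/2}$, and $r_\epsilon=(r^2+\epsilon\mathbf 1)^{1/2}$. Then $h=m+r^2$ and $k=m-r^2$. Let $U=[-\mathbf 1,\mathbf 1]$, the unit ball of $M_{\rm sa}$. Since $r_\epsilon$ is invertible,
$$[k-\epsilon\mathbf 1,h+\epsilon\mathbf 1]=m+r_\epsilon Ur_\epsilon .\tag{1}$$

(i) For $t\in U$ we have $m+rtr\in[k,h]$. Since $\|r_\epsilon-r\|\le\epsilon^{1/2}$,
$$\|r_\epsilon tr_\epsilon-rtr\|\le 2\epsilon^{1/2}\|r\|+\epsilon=f(\epsilon).$$

(ii) Take the Jordan decomposition of $\psi=\varphi(r_\epsilon\cdot r_\epsilon)$, and set
$$\alpha=\psi_+(r_\epsilon^{-1}\cdot r_\epsilon^{-1}),\qquad \beta=\psi_-(r_\epsilon^{-1}\cdot r_\epsilon^{-1}).$$
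Then $\varphi=\alpha-\beta$ and $\|\alpha\|+\|\beta\|\le\|\psi\|/\epsilon\le\|r_\epsilon\|^2/\epsilon$, which is the first inequality. Also
$$\alpha(h)-\beta(k)=\varphi(m)+(\alpha+\beta)(r^2)\le\varphi(m)+(\alpha+\beta)(r_\epsilon^2)=\varphi(m)+\|\psi\| .$$
The right side is the supremum of $\varphi$ on the set (1). By (i), it is at most $s_{[k,h]}(\varphi)+f(\epsilon)$. ∎

**Theorem 2.2** ([B2, Theorem 2.2]). *Let $p$ be a closed projection in $A^{**}$, and let $k\le h$ in $pA^{**}_{\rm sa}p$, with $h$ lsc and $k$ usc on $F(p)$. Write $\mathcal T$ for the interval $[k,h]$ in $pA^{**}p$, and put $\mathcal S=\mathcal T\cap pA_{\rm sa}p$.*

*(i) $\mathcal S$ is non-empty.*

*(ii) Every $y$ in $pA_{\rm sa}p$ satisfies $\operatorname{dist}(y,\mathcal S)=\operatorname{dist}(y,\mathcal T)$. If $k-\epsilon p\le y\le h+\epsilon p$ with $\epsilon>0$, then some $x$ in $\mathcal S$ satisfies*
$$\|x-y\|\le2\epsilon+(2\epsilon\|h-k\|)^{1/2}.$$

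*(iii) $\mathcal S$ is $\sigma$-weakly dense in $\mathcal T$.*

*Proof.* We show that $s_{\mathcal T}$ is weak\* lsc on the unit ball of $V$. Suppose $\varphi_i\to\varphi$ weak\* in this ball, and $s_{\mathcal T}(\varphi_i)\le c$ for all $i$. Fix $\epsilon>0$, and write $\varphi_i=\alpha_i-\beta_i$ by Lemma 2.1(ii), with $M=pA^{**}p$.

The $\alpha_i$ and $\beta_i$ lie in a fixed multiple of the compact set $F(p)$. After passing to a subnet, they converge weak\* to positive functionals $\alpha$ and $\beta$ in $V$, and $\varphi=\alpha-\beta$. Positivity and the semicontinuity of $h$ and $k$ give
$$s_{\mathcal T}(\varphi)\le\alpha(h)-\beta(k)\le\liminf_i\big(\alpha_i(h)-\beta_i(k)\big)\le c+f(\epsilon).$$
Letting $\epsilon\to0$, we get $s_{\mathcal T}(\varphi)\le c$, as required.

By Lemma 1.1, we may now apply Lemma 1.2 to $X=pA_{\rm sa}p$ and $K=\mathcal T$. This gives (i), (iii), and the equality in (ii). The estimate in (ii) follows, since $\operatorname{dist}(y,\mathcal T)\le f(\epsilon)<f(\epsilon)+\epsilon$ by Lemma 2.1(i). ∎

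## §3. The interpolation–extension theorem.

One more von Neumann algebra lemma is needed, and it replaces [B2, Lemmas 2.5–2.8]. As Brown does there, we look for a solution of the form $k+z^*z$. The difference is that we treat the upper and lower bounds together, as the two entries of a column. The matrix $T$ in the proof is a variant of the usual intertwiner of two nearby projections ([K, I.4.6]).

**Lemma 3.1.** *Let $p$ be a projection in a von Neumann algebra $M$, and let $k\le h$ in $M_{\rm sa}$ satisfy $p(h-k)p\ge\eta p$, where $\eta>0$. Let $y\in pM_{\rm sa}p$ satisfy $pkp\le y\le php$, and put $\mathcal B=\{x\in[k,h]:pxp=y\}$.*

*(i) $\mathcal B$ is non-empty.*

*(ii) If $0<\epsilon<\eta\le\|h-k\|$, $x'\in[k-\epsilon\mathbf 1,h+\epsilon\mathbf 1]$, and $px'p=y$, then*
$$\operatorname{dist}(x',\mathcal B)<21(\epsilon/\eta)^{1/2}\|h-k\|.$$

*Proof.* Put $d=h-k$ and $c=(pdp)^{-1/2}$, computed in $pMp$. Then $cdc=p$ and $\|c\|\le\eta^{-1/2}$.

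(i) Let $x=k+dc^2(y-pkp)c^2d$. Then $pxp=y$. Since $0\le y-pkp\le pdp$ and $d^{1/2}c$ is a partial isometry, $0\le x-k\le dc^2d\le d$.

(ii) Put $\theta=(\epsilon/\eta)^{1/2}$ and
$$a=x'-k+\epsilon\mathbf 1,\qquad b=h-x'+\epsilon\mathbf 1,\qquad R=\binom{a^{1/2}}{b^{1/2}}.$$
Then
$$R^*R=d+2\epsilon\mathbf 1,\qquad pap=(y-pkp)+\epsilon p,\qquad pbp=(php-y)+\epsilon p .$$
In the polar decomposition of $R$, replace the modulus by $d^{1/2}$. This gives a column $R_0$ with
$$R_0^*R_0=d,\qquad\|R_0-R\|\le(2\epsilon)^{1/2}.$$
In the polar decompositions of the two entries of $Rp$, replace the moduli by $(y-pkp)^{1/2}$ and $(php-y)^{1/2}$. Each entry moves by at most $\epsilon^{1/2}$, and we get a column $W=\binom{w_1}{w_2}$ with
$$w_1^*w_1=y-pkp,\qquad W^*W=pdp,\qquad\|W-Rp\|\le(2\epsilon)^{1/2}.$$

The columns $u=R_0c$ and $v=Wc$ satisfy $u^*u=v^*v=p$ and $\|u-v\|\le2\sqrt2\,\theta$. Define a $2\times2$ matrix over $M$ by
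$$T=vu^*+(\mathbf 1-vv^*)(\mathbf 1-uu^*).$$
Then $Tu=v$, and
$$T^*T=uu^*+(\mathbf 1-uu^*)(\mathbf 1-vv^*)(\mathbf 1-uu^*)\le\mathbf 1,$$
$$T-\mathbf 1=(v-u)u^*-v(v-u)^*(\mathbf 1-uu^*).$$
Thus $\|T\|\le1$ and $\|T-\mathbf 1\|\le4\sqrt2\,\theta$. Multiplying $Tu=v$ on the right by $(pdp)^{1/2}$ gives $TR_0p=W$.

Let $z$ be the first entry of $TR_0$. Then $z^*z\le d$ and $zp=w_1$, so $x=k+z^*z$ belongs to $\mathcal B$. Since $\epsilon\le\theta^2\|d\|$,
$$\|z-a^{1/2}\|\le\|T-\mathbf 1\|\,\|R_0\|+\|R_0-R\|\le5\sqrt2\,\theta\|d\|^{1/2}.$$
Finally, $x-x'=z^*z-a+\epsilon\mathbf 1$, where $\|z\|^2\le\|d\|$, $\|a\|\le3\|d\|$, and $\epsilon\le\theta\|d\|$. Hence
$$\|x-x'\|\le\big(5\sqrt2(1+\sqrt3)+1\big)\theta\|d\|<21\,\theta\|d\|.\qquad∎$$

**Theorem 3.2** (cf. [B2, Theorem 2.10]). *Let $p\le q$ be closed projections in $A^{**}$. Let $k\le h$ in $qA^{**}_{\rm sa}q$, with $h$ lsc and $k$ usc on $F(q)$, and suppose $p(h-k)p\ge\eta p$ for some $\eta>0$. Given $y\in pA_{\rm sa}p$ with $pkp\le y\le php$, put*
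$$\mathcal B=\{x\in qA^{**}_{\rm sa}q:k\le x\le h,\ pxp=y\},\qquad\mathcal A=\mathcal B\cap qA_{\rm sa}q .$$

*(i) $\mathcal A$ is non-empty.*

*(ii) Every $x'$ in $qA_{\rm sa}q$ satisfies $\operatorname{dist}(x',\mathcal A)=\operatorname{dist}(x',\mathcal B)$. If $px'p=y$ and $k-\epsilon q\le x'\le h+\epsilon q$, where $0<\epsilon<\eta\le\|h-k\|$, then some $x$ in $\mathcal A$ satisfies*
$$\|x-x'\|\le21(\epsilon/\eta)^{1/2}\|h-k\|.$$

*(iii) $\mathcal A$ is dense in $\mathcal B$ for the $\sigma$-weak and $\sigma$-strong topologies.*

*Proof.* If $\eta>\|h-k\|$, then $p=0$, the estimate in (ii) is vacuous, and the rest is Theorem 2.2. So assume $\eta\le\|h-k\|$. Let $X=qA_{\rm sa}q$ and $\mathcal S=\{x\in X:k\le x\le h\}$. For $0<\epsilon<\eta$ put
$$\mathcal S_\epsilon=\{x\in\mathcal S:\|pxp-y\|\le\epsilon\}.$$
The set $\mathcal B$ is convex and $\sigma$-weakly compact, and it is non-empty by Lemma 3.1(i) with $M=qA^{**}q$. We claim that $\mathcal S_\epsilon$ is non-empty and that, on the unit ball of $X^*$,
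$$s_{\mathcal B}\le s_{\mathcal S_\epsilon}\le s_{\mathcal B}+\epsilon+21(\epsilon/\eta)^{1/2}\|h-k\|.\tag{2}$$

For the first inequality we use the convexity argument with which Brown's proof begins. Let $b\in\mathcal B$, $\varphi\in X^*$, and $t<\varphi(b)$. By Theorem 2.2(iii), $b$ is in the $\sigma$-weak closure of the convex set $C=\{x\in\mathcal S:\varphi(x)>t\}$. So $y=pbp$ is in the $\sigma$-weak closure of $pCp$. By Lemma 1.1, the $\sigma$-weak topology restricts to the weak topology of the Banach space $pA_{\rm sa}p$. Since $pCp$ is convex, $y$ is in its norm closure. Hence $C$ meets $\mathcal S_\epsilon$, and $s_{\mathcal S_\epsilon}(\varphi)>t$.

For the second inequality, take $x\in\mathcal S_\epsilon$ and apply Lemma 3.1(ii) to the element $x'=x+y-pxp$ of $M$, which is within $\epsilon$ of $x$.

Each $s_{\mathcal S_\epsilon}$ is weak\* lsc, because $\mathcal S_\epsilon\subset X$. By (2), $s_{\mathcal B}$ is their uniform limit on the unit ball, so it is weak\* lsc there. Lemma 1.2 now gives (i), the equality in (ii), and the $\sigma$-weak density. The estimate in (ii) follows from Lemma 3.1(ii). The $\sigma$-strong density follows because $\mathcal A$ is convex. ∎

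The estimate in [B2] has $(\epsilon/\eta)^{1/4}$ in place of $(\epsilon/\eta)^{1/2}$, and its sharpness is left open in the discussion following [B2, Remark 2.9]. The exponent $1/2$ cannot be increased.

**Example 3.3.** Let $A=\mathbb M_2$, $q=\mathbf 1$, $p=\operatorname{diag}(1,0)$, and $k=y=0$. For $0<\epsilon<\eta\le1$ and $\theta=(\epsilon/\eta)^{1/2}$, put
$$h=\begin{pmatrix}\eta&\eta^{1/2}\\ \eta^{1/2}&2\end{pmatrix},\qquad x'=\begin{pmatrix}0&\epsilon^{1/2}\\ \epsilon^{1/2}&1+\theta\end{pmatrix}.$$
The matrices $x'+\epsilon\mathbf 1$ and $h-x'$ have positive diagonal entries, and their determinants are $\epsilon(\theta+\epsilon)$ and $\eta\theta(1-\theta)$. So $-\epsilon\mathbf 1\le x'\le h$. Any $x$ in $\mathcal A$ is positive with $pxp=0$, so $x=\operatorname{diag}(0,t)$, and $x\le h$ forces $t\le1$. Since $2\le\|h\|\le3$,
$$\|x-x'\|\ge\theta\ge\tfrac13(\epsilon/\eta)^{1/2}\|h-k\| .$$

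## §4. Final remarks.

**Remark 4.1.** The only earlier proofs of these theorems that we know are Brown's. His proof of Theorem 2.2 approximates $h$ and $k$ by the monotone nets of [AP] and lifts the approximants to $A$ by [B1, Corollary 3.4]. It then recovers the inequalities from Dini's theorem and an approximate identity of the hereditary subalgebra supported by $\mathbf 1-p$. The resulting correction is iterated to obtain (i) and (ii). Part (iii) takes a second such construction and the Kaplansky density theorem. Here Lemma 2.1(ii) replaces both constructions, the Krein–Šmulian theorem replaces the iteration, and the three parts are obtained together.

Brown's proof of the extension theorem uses in addition a perturbation lemma from [B1], a second iteration, and Combes's theorem that $L+L^*$ is closed for a closed left ideal $L$. None of these appears above. The lifting result says that, for $s,t\ge0$, each $y$ in $pA_{\rm sa}p$ with $-sp\le y\le tp$ is the compression of some $a$ in $A_{\rm sa}$ with $-s\mathbf 1\le a\le t\mathbf 1$. Apart from the trivial case $s=t=0$, it now follows from Theorem 3.2 with $q=\mathbf 1$, $k=-s\mathbf 1$, and $h=t\mathbf 1$.

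**Remark 4.2.** Splitting a net of functionals into bounded positive parts, passing to a subnet, and applying Krein–Šmulian is a familiar technique in ordered Banach spaces. Bice [Bi, proof of Theorem 4] uses it to show that an element of the bidual which is continuous on $Q$ lies in the original space. This corresponds to the case $h=k$ of Theorem 2.2. Ando [An] treats lifting problems for convex sets by related arguments with polars. What we add is the choice of a decomposition adapted to $h-k$, which computes the support function of $[k,h]$ to within $f(\epsilon)$.

The operator algebraic content of Theorem 2.2 lies in Lemma 2.1. General convexity theory could not suffice, since the theorem fails for order unit spaces.

**Example 4.3.** Order $\mathbb R^4$ by a cone over a three-dimensional compact convex set whose extreme points include a sequence $(d_n)$ with a non-extreme limit $d$. (Take the convex hull of a circle and a segment perpendicular to its plane whose midpoint is on the circle.) Choose $z$ with $0\le z\le d$ that is not a multiple of $d$. Let $X$ be the order unit space of convergent sequences in $\mathbb R^4$, so that $X^{**}$ consists of the bounded families indexed by $1\le n\le\infty$.

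Put $k_n=0$ and $h_n=d_n$ for $n<\infty$, and put $k_\infty=h_\infty=z$. Then $k$ is the decreasing limit of the sequences $(0,\dots,0,z,z,\dots)$, and $h$ is the increasing limit of the sequences
$$(d_1,\dots,d_N,\ d_{N+1}-d+z,\ d_{N+2}-d+z,\dots).$$
So $k$ is usc, $h$ is lsc, and $k\le h$. If $x\in X$ and $k\le x\le h$, then extremality makes each $x_n$ a multiple of $d_n$. Then $z=\lim x_n$ is a multiple of $d$, a contradiction.
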